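# Absence of an Area Law for Singular Vectors of Non-Hermitian Many-Body Chains at Any Disorder Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement of singular vectors has been used to locate many-body localization (MBL) transitions in non-Hermitian systems. For chains of up to 14 sites, You, Liu, Zhang, and Xu found that singular value decomposition (SVD) places the transition at stronger disorder than exact diagonalization (ED). We prove that in the thermodynamic limit the singular vectors have no area-law phase at all. For their quasiperiodic and random-disorder chains, at any interaction and any nonzero disorder and nonreciprocity, the mean half-chain entropy of the singular vectors is at least $\kappa\ln L$, with $\kappa>0$ an absolute constant. The bound holds for a general class of chains, with or without time-reversal symmetry, and for all energy shifts of order at most $L$. Logarithmic growth is optimal in this class. The right eigenstates of the noninteracting random chain obey an area law at strong disorder, so there the ED threshold is finite and the SVD threshold is infinite. We also prove that the ED and SVD bulk subspaces of the Stark chain have overlap tending to one at every nonzero tilt, and that a large overlap does not guarantee agreement of the entropies.

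## I. Introduction

A central signature of many-body localization (MBL) is that highly excited eigenstates obey an area law. In one dimension, this means that their half-chain entanglement entropy stays bounded as the length $L$ grows [1,2]. Much of the evidence comes from short chains, and its extrapolation to large $L$ is delicate [3].

The same question arises for non-Hermitian chains, such as the interacting Hatano–Nelson model [4,5]. Their eigenvalues can be complex and their eigenvectors are not orthogonal, which makes singular value decomposition (SVD) an attractive substitute for exact diagonalization (ED) [6]. Roccati *et al.* [7] introduced singular-vector entanglement as an MBL diagnostic and found finite-size evidence for an area law at strong random loss. Later numerical work showed that singular values and eigenvalues can indicate different spectral regimes [8,9].

The closest earlier work is that of You, Liu, Zhang, and Xu [10], who studied chains with time-reversal symmetry (TRS) at $L\le14$. Their entanglement-based transition estimates move from about 6 (ED) to 8 (SVD) for a quasiperiodic potential, and from 7.7 to 9.5 for random disorder. For a Stark potential the two estimates agree. They observed that the SVD estimate depends on the zero of energy, and they proposed the overlap of the ED and SVD bulk subspaces as the criterion for reliability. These results leave open whether the mismatch survives at large $L$, how large it becomes, and whether an energy shift removes it.

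Here we answer these questions for the area-law threshold. The mechanism is that $H^\dagger H$ contains infinite-range couplings, which transfer energy between the two halves of the chain however strong the disorder is. The effect of such couplings on MBL has been studied numerically and by resonance counting in Hermitian models [11,12]. Our proof assumes neither localization nor thermalization. It uses the known fact that collective fluctuations are classical and Gaussian at infinite temperature [13], which we make quantitative by Lindeberg's replacement method [14].

## II. Model and Diagnostic Methods

We consider hard-core bosons on a ring of even length $L$ at half filling, so the dimension is $D=\binom{L}{L/2}$. The Hamiltonian is $H=z+\sum_{j=1}^Lh_j$, where $z$ is a global energy shift. The models of Ref. [10] have $z=0$ and

$$
h_j=-J\big(e^{-g}b_{j+1}^\dagger b_j+e^{g}b_j^\dagger b_{j+1}\big)+Un_jn_{j+1}+W_jn_j . \tag{1}
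$$

More generally, $h_j$ may be any number-conserving operator on sites $j,j+1$ with $\|h_j\|\le M$, of one of two types.

- **(Q)** $h_j=h^{(j\bmod2)}(\phi+2\pi\alpha j)$, where $h^{(0)},h^{(1)}$ are $2\pi$-periodic Lipschitz functions and $\alpha=(\sqrt5-1)/2$.
- **(R)** The $h_j$ are independent random operators whose law depends only on the parity of $j$.

We write $\mathbb E$ for the average over $\phi$ or over the disorder. The two halves are $X=\{1,\dots,L/2\}$ and $Y=\{L/2+1,\dots,L\}$. The two *cut terms* $h_{L/2}$ and $h_L$ may be replaced by arbitrary number-conserving two-site terms of norm at most $M$. Open boundaries are therefore included.

For an interval $I$, let $H_I$ be the sum of the $h_j$ with $j,j+1\in I$. Let $\tau$ be the normalized trace on the full Fock space. Our only further assumption is that the non-normality is extensive: for some $c_0>0$ and all sufficiently long intervals within a half,

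$$
\mathbb E\,\tau\big([H_I,H_I^\dagger]^2\big)\ge c_0|I| . \tag{2}
$$

ED uses the normalized right eigenstates $\psi_n$. SVD uses an orthonormal basis $v_n$ with $H^\dagger Hv_n=\sigma_n^2v_n$. The half-chain entropy of a state is $S=-\mathrm{Tr}\,\rho_X\ln\rho_X$. As in Ref. [10], $\langle S^{\rm E}\rangle$ and $\langle S^{\rm S}\rangle$ are the entropies of the $\psi_n$ and the $v_n$, averaged over disorder and over the central fifth of the respective spectrum. We define each *area-law threshold* as the infimum of the positive disorder strengths at which this average is bounded in $L$.

Let $\lambda_n$ be the largest eigenvalue of $\rho_X$ in the state $v_n$. Our main result is the following.

**Theorem 1.** *Assume (Q) or (R), and Eq. (2). For all sufficiently large even $L$, the following holds for every $\phi$ in case (Q), and with probability at least $1-e^{-\sqrt L}$ in case (R). For every complex $z$ with $|z|\le ML$, every choice of cut terms, and every orthonormal basis of right singular vectors,*

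$$
\frac1D\sum_{n=1}^D\lambda_n\le L^{-\kappa},\qquad \kappa=10^{-4}. \tag{3}
$$

The proof is given in Sec. VI and Appendices A–D. We have not optimized $\kappa$.

Every Rényi entropy of $v_n$, including $S$, is at least $-\ln\lambda_n$. By Markov's inequality, all but a fraction $L^{-\kappa/2}$ of the singular vectors therefore have all Rényi entropies at least $(\kappa/2)\ln L$. By Jensen's inequality, the mean entropy of any $fD$ singular vectors is at least $\kappa\ln L+\ln f$. In particular, for large $L$,

$$
\langle S^{\rm S}\rangle\ge\kappa\ln L-2 . \tag{4}
$$

## III. Quasiperiodic Model

Take Eq. (1) with $W_j=W\cos(2\pi\alpha j+\phi)$, which is of type (Q). To check Eq. (2), consider two configurations related by one hop $j\to j+1$ in the interior of $I$. Their diagonal energies differ by

$$
\delta_j=W_{j+1}-W_j+U(n_{j+2}-n_{j-1}).
$$

A product of two hopping terms changes $\sum_jjn_j$ by an even number, so it does not connect these configurations. The matrix element of $[H_I,H_I^\dagger]$ between them is therefore

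$$
-J\big(e^{g}\delta_j-e^{-g}\delta_j^*\big). \tag{5}
$$

For a real potential, summing the squares of these elements gives

$$
\tau\big([H_I,H_I^\dagger]^2\big)\ge J^2\sinh^2\!g\sum_{j\ \rm interior}\Big[(W_{j+1}-W_j)^2+\tfrac12U^2\Big]. \tag{6}
$$

Since $\mathbb E(W_{j+1}-W_j)^2=2W^2\sin^2\pi\alpha$, Theorem 1 applies whenever $JgW\ne0$. Thus the SVD area-law threshold is $W_c^{\rm S}=\infty$ for every $U$ and every $g\neq0$. Equation (6) is even in $g$ on each bond, so the same holds for the staggered nonreciprocity also studied in Ref. [10].

The freedom in the cut terms shows that this entanglement need not reflect any physical coupling. Delete the hopping and the interaction across both cuts. Each half is then an open chain similar to a Hermitian one, and $H$ has a basis of right eigenstates with $S=0$. The singular vectors still obey Eq. (4).

## IV. Random-disorder Model

Now let the $W_j$ be independent and uniform on $[-\chi,\chi]$. This is of type (R), with $\mathbb E(W_{j+1}-W_j)^2=2\chi^2/3$. Equation (6) and Theorem 1 give $\chi_c^{\rm S}=\infty$ for every $U$ whenever $Jg\ne0$.

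The theorem also covers the TRS-breaking XXZ chain with random loss of Ref. [7]. There $g=0$ and $\mathrm{Im}\,W_j$ is random, so the element (5) has modulus $2|J\,\mathrm{Im}(W_{j+1}-W_j)|$ and Eq. (2) holds.

At $U=0$ the ED side can be settled as well.

**Theorem 2.** *For every $J$ and $g$ there is $\chi_0<\infty$ such that, for $\chi\ge\chi_0$, the random ring (1) with $U=0$ satisfies*

$$
\sup_L\ \mathbb E\max_nS(\psi_n)<\infty .
$$

This is a non-Hermitian analogue of the area law of Abdul-Rahman and Stolz [15], and it is proved in Appendix E. Theorems 1 and 2 give an unconditional separation. For $U=0$ and $Jg\ne0$,

$$
\chi_c^{\rm E}<\infty=\chi_c^{\rm S},\qquad
\langle S^{\rm S}\rangle-\langle S^{\rm E}\rangle\ge\kappa\ln L-C\quad(\chi\ge\chi_0). \tag{7}
$$

## V. Stark Model

The potential $W_j=-\gamma(j-1)+\beta[(j-1)/(L-1)]^2$ is unbounded as $L$ grows, so Theorem 1 does not apply. We can nevertheless explain the large subspace overlap observed for it in Ref. [10].

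Let $E_0=\mathrm{Tr}H/D$ and $D_b=\lfloor D/5\rfloor$. Let $P_{\rm E}$ project orthogonally onto an invariant subspace belonging to the $D_b$ eigenvalues nearest to $E_0$. Let $P_{\rm S}$ project onto the middle $D_b$ singular vectors. The overlap is $\mathcal O=\mathrm{Tr}(P_{\rm E}P_{\rm S})/D_b$. Let $\Sigma^2$ be the variance of $\sum_jW_jn_j$ over half-filled configurations.

**Theorem 3.** *Consider a sequence of chains (1) with $L\to\infty$, fixed $J,g,U$, and real $W_j,z$. If*

$$
\max_{j,k}|W_j-W_k|/\Sigma\to0,\qquad \Sigma/\sqrt L\to\infty,\qquad |E_0|/\Sigma\to\infty,
$$

*then $\mathcal O\to1$.*

The proof is in Appendix F. For the Stark chain, $\Sigma^2\sim\gamma^2L^3/48$ and $E_0\sim-\gamma L^2/4$. Hence $\mathcal O\to1$ for every $\gamma\ne0$, whether or not the eigenstates are localized.

Next take the random chain with $U=0$ and $z=L$. The hypotheses hold in probability along any sequence with $\chi\to\infty$ and $L\ge\chi^4$. Consequently

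$$
\lim_{\chi\to\infty}\liminf_{L\to\infty}\mathbb E\,\mathcal O=1 .
$$

Yet Eq. (7) holds for each fixed $\chi\ge\chi_0$. Thus no condition of the form $\mathcal O\ge1-\epsilon$, with $\epsilon>0$ fixed, ensures that ED and SVD agree about the area law.

## VI. Discussion: Origin of the singular-vector entanglement

We now prove Theorem 1. We show that the energy of one half is broadly distributed in a typical singular vector, while the singular-value equation ties it to the other half.

**Notation.** We write $\|F\|$ for the operator norm and $\|F\|_p=(\mathrm{Tr}|F|^p/D)^{1/p}$ for the normalized Schatten norm in the half-filled sector, with $|F|=(F^\dagger F)^{1/2}$. A bar denotes the average over $n$, so $\overline{\|Fv_n\|^2}=\|F\|_2^2$. The symbol $\lesssim$ denotes an inequality up to a factor $C(\ln L)^C$. Constants $c,C>0$ may depend on the model, but not on $L$, $z$, the sample, or the cut terms.

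Multiply $H$ by a phase $e^{-i\theta}$ so that $\mu=\tau(H)\ge0$. This does not change $H^\dagger H$. Then $H=\mu+A+iB$, where $A$ and $B$ are sums of traceless Hermitian bond terms. We write $A_I,B_I$ for the sums over bonds inside $I$. With $\mathsf a=A/\sqrt L$ and $\mathsf b=B/\sqrt L$, the $v_n$ are eigenvectors of

$$
G=\frac{H^\dagger H-\mu^2}{L}=\nu A+q,\qquad
q=\mathsf a^2+\mathsf b^2+i[\mathsf a,\mathsf b],\qquad \nu=\frac{2\mu}{L}\le4M. \tag{8}
$$

Call the eigenvalues $\epsilon_n$. The term $\mathsf b^2$ couples all bonds of $X$ to all bonds of $Y$. We use the scales

$$
T=L^{1/200},\qquad t_*=\min\{T/\nu,\ \sqrt L/T^{10}\},\qquad w=t_*T^{-3/4}. \tag{9}
$$

Let $Q_n^Y$ be the largest probability, in the state $v_n$, that $A_Y$ lies in an interval of length $2w$. Define $Q_n^X$ in the same way.

**Proposition 4.** *In the setting of Theorem 1, and with the probability stated there, $\overline{Q_n^X}+\overline{Q_n^Y}\lesssim T^{-1/8}$.*

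This is proved in Appendices A–C. The next lemma converts it into entanglement.

**Lemma 5.** *Measure normal operators $Z_X$ and $Z_Y$ on the two halves of a pure state $v$ with largest Schmidt weight $\lambda$. Let $\mathcal C$ be a set of outcome pairs. Let $\varepsilon$ be the probability that the outcome lies outside $\mathcal C$, and let $p$ be the probability of $\mathcal C$ under the product of the two marginal distributions. Then $\lambda^3\le2\varepsilon+2p$.*

*Proof.* Let $e\otimes f$ be the leading Schmidt pair, and let $\Pi$ be the joint spectral projector of $\mathcal C$. Since $|e\rangle\langle e|\le\rho_X/\lambda$ and $|f\rangle\langle f|\le\rho_Y/\lambda$, we have $\|\Pi(e\otimes f)\|^2\le p/\lambda^2$. Hence

$$
\sqrt\lambda=|\langle e\otimes f|v\rangle|\le\|(1-\Pi)v\|+\|\Pi(e\otimes f)\|\le\sqrt\varepsilon+\sqrt p/\lambda .
$$

Multiply by $\lambda\le1$ and square. ∎

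*Proof of Theorem 1.* Suppose first that $t_*=T/\nu$. This is the relevant case for the convention of Ref. [10], where $\mu\simeq|U|L/4$. Let $A_\partial=A-A_X-A_Y$ be the sum of the two cut bonds. Equation (8) gives

$$
(A_X+A_Y-\epsilon_n/\nu)\,v_n=-(q/\nu+A_\partial)\,v_n .
$$

By Eq. (A1) below, $\|q/\nu+A_\partial\|_2\lesssim1/\nu$. Apply Lemma 5 to $A_X,A_Y$ with

$$
\mathcal C_n=\{(x,y):|x+y-\epsilon_n/\nu|\le w\}.
$$

Chebyshev's inequality gives $\overline{\varepsilon_n}\lesssim(\nu w)^{-2}=T^{-1/2}$. Also $p_n\le Q_n^Y$. Hence $\overline{\lambda_n^3}\lesssim T^{-1/8}$.

In the other case, $t_*=\sqrt L/T^{10}$, the constraint is a circle in the complex energy plane. Appendix D shows that then $\overline{\lambda_n^3}\lesssim T^{-1/16}$. In both cases $\overline{\lambda_n}\lesssim T^{-1/48}=L^{-1/9600}$, which implies Eq. (3) for large $L$. ∎

**The logarithm is optimal in this class.** Let $L$ be divisible by 4. Set $h_j=0$ for even $j$. For odd $j$, take the hopping of Eq. (1) plus $W(n_j-n_{j+1})$, with $JgW\ne0$. This chain satisfies (R) and Eq. (2).

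Empty and doubly occupied dimers are inert, and each singly occupied dimer is a spin $1/2$. Thus $H-z$ is a complex linear combination of the components of the total spin. Decompose each half into spin multiplets at fixed dimer occupations. Each multiplet has dimension at most $L/4+1$, and each product of two multiplets is invariant under $H$ and $H^\dagger$. So there is a basis of singular vectors with $S\le\ln(L/4+1)$ for every $n$.

## VII. Conclusion

For the quasiperiodic and random-disorder chains, the SVD area-law threshold is infinite. No energy shift of extensive size restores it, and TRS plays no role in the proof. Any area-law phase of the right eigenstates is therefore missed by the singular vectors at large $L$. For the noninteracting random chain we have shown that such a phase exists, and that it is missed even when the bulk-subspace overlap is close to one.

The result is asymptotic. The sizes required by our constants are far beyond numerical reach, so it does not conflict with the finite-size crossovers of Refs. [7,10]. We have not proved a volume law for the disordered chains, nor excluded a transition between two unbounded entanglement laws. Singular-value statistics and the entanglement of the Stark chain also remain open.

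## Appendix A: Blocks and basic estimates

**Moments.** Let $F_1,\dots,F_k$ be traceless number-conserving operators of norm at most $y$. Suppose they split into a bounded number of families, each with pairwise disjoint supports. Then

$$
\Big\|\sum_iF_i\Big\|_p\lesssim y\sqrt k\qquad(p\le8), \tag{A1}
$$

and the same holds for the norms defined by $\tau$.

It suffices to treat one Hermitian family. Under $\tau$ its members are independent centered variables, so Hoeffding's inequality bounds the tail of the sum by $2e^{-x^2/(2ky^2)}$. Restricting to half filling multiplies probabilities by at most $2^L/D\le\sqrt{2L}$. Integrating the tail gives Eq. (A1). In particular $\|\mathsf a\|_8,\|\mathsf b\|_8,\|q\|_2\lesssim1$.

**Locality.** We use the Lieb–Robinson bound [16] in the following form. Let $F$ be supported on an interval and evolve for time $u$ under a bounded nearest-neighbor Hermitian Hamiltonian. Deleting the bonds farther than $r$ from the interval changes the evolved operator by at most $C\|F\|e^{C|u|-r}$.

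We also use Duhamel's inequality for Hermitian $G,G'$:

$$
\|e^{itG}Fe^{-itG}-e^{itG'}Fe^{-itG'}\|_p\le\int_0^t\big\|[G-G',e^{it'G'}Fe^{-it'G'}]\big\|_p\,dt' . \tag{A2}
$$

**Blocks.** Let $\ell$ be an even integer nearest to $T^6$, and let $K=\lfloor L/(2\ell)\rfloor-3$. In each half, place $K$ consecutive cells of length $\ell$. They start at odd sites and leave at least $\ell$ sites free at both ends of the half. The first $\ell-1$ sites of a cell form a *block*, and its last site is a *spacer*. The remaining $O(\ell)$ sites, around the two cuts, form the *junction*.

From now on $I$ denotes a block. Define

$$
\tilde A=\sum_IA_I,\qquad
\tilde{\mathsf b}_X=\frac1{\sqrt L}\sum_{I\subset X}B_I,\qquad
\tilde{\mathsf b}=\tilde{\mathsf b}_X+\tilde{\mathsf b}_Y,\qquad
\tilde{\mathsf c}=i[\tilde A,\tilde{\mathsf b}_Y],
$$

with $\tilde{\mathsf b}_Y$ defined like $\tilde{\mathsf b}_X$. Write $F(u)=e^{iu\tilde A}Fe^{-iu\tilde A}$. By Eq. (A1) and unitary invariance, $\|\tilde{\mathsf b}(u)\|_8,\|\tilde{\mathsf c}(u)\|_8\lesssim1$. Only $O(L/\ell)$ bonds lie outside the blocks, so

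$$
\|\mathsf b-\tilde{\mathsf b}\|_4+\|i[A_Y,\mathsf b]-\tilde{\mathsf c}\|_4\lesssim\ell^{-1/2}. \tag{A3}
$$

For $F\in\{\tilde{\mathsf b},\tilde{\mathsf c}\}$ and $|u|\le T+1$, we claim

$$
\|[A-\tilde A,F(u)]\|_4\lesssim T\ell^{-1/2},\qquad
\|[q,F(u)]\|_4\lesssim\ell^{3/2}L^{-1/2}. \tag{A4}
$$

In the first commutator, only the two bonds leaving each block contribute. By the Lieb–Robinson bound, each contribution has norm at most $CT/\sqrt L$. It is traceless and supported on one block and one adjacent site. Equation (A1), with $O(L/\ell)$ terms, gives the first bound. The same proof applies with $A_Y-\sum_{I\subset Y}A_I$ in place of $A-\tilde A$.

For the second bound, let $F'$ be $A$, $B$, or $i[A,B]$. Then $[F',F(u)]$ is a sum of $O(L/\ell)$ traceless terms of norm at most $C\ell^2/\sqrt L$, each supported within distance two of a block. Hence $\|[F',F(u)]\|_8\lesssim\ell^{3/2}$. The Leibniz rule and Hölder's inequality give the claim.

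Since $G-\nu\tilde A=\nu(A-\tilde A)+q$, Eqs. (A2) and (A4) imply, for $0\le t\le t_*$ and $|u|\le1$,

$$
\|e^{itG}F(u)e^{-itG}-F(u+\nu t)\|_4\lesssim T^2\ell^{-1/2}+t_*\ell^{3/2}L^{-1/2}\lesssim T^{-1}. \tag{A5}
$$

## Appendix B: Common frequencies of the two halves

Decompose $\tilde{\mathsf b}_X=\sum_\omega\tilde{\mathsf b}_{X,\omega}$, where $[\tilde A,\tilde{\mathsf b}_{X,\omega}]=\omega\tilde{\mathsf b}_{X,\omega}$. The components are orthogonal with respect to $\tau$. Let $\mathfrak m_X$ be the even measure with mass $\tau(|\tilde{\mathsf b}_{X,\omega}|^2)$ at $\omega$, and define $\mathfrak m_Y$ likewise.

We show that there are constants $0<\omega_1<\omega_2$ such that

$$
(\mathfrak m_X\otimes\mathfrak m_Y)\big\{\omega,\omega'\in[\omega_1/2,2\omega_2]:\ |\omega-\omega'|\le2/T\big\}\ge c/T \tag{B1}
$$

for all $\theta$, with the probability stated in Theorem 1. These measures depend on $z$ and on the cut terms only through $\theta$.

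**The mean measure.** Fix $\theta$. All blocks have the same law, so $\mathbb E\,\mathfrak m_X=\mathbb E\,\mathfrak m_Y=:\mathfrak m$. Traceless operators with disjoint supports are orthogonal, which gives $\int(1+\omega^4)\,d\mathfrak m\le C$. Since $[H_I^\dagger,H_I]=2i[A_I,B_I]$ for every $\theta$, Eq. (2) gives $\int\omega^2d\mathfrak m\ge c$.

The regions $|\omega|<\omega_1$ and $|\omega|>\omega_2$ contribute at most $C\omega_1^2+C/\omega_2^2$ to this second moment. Hence $\mathfrak m([\omega_1,\omega_2])\ge c$ for suitable $\omega_1,\omega_2$ independent of $\theta$.

**Self-averaging.** Choose a smooth $f\ge0$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}f(x-k)=1$. Set $f_k(\omega)=f(T\omega-k)$, and keep the $O(T)$ indices for which the support meets $[\omega_1,\omega_2]$. Then

$$
\mathfrak m_X(f_k)=\frac\ell L\sum_{I\subset X}\Phi_{I,k},\qquad
\Phi_{I,k}=\frac1\ell\int\hat f_k(u)\,\tau\big(B_I(u)B_I\big)\,du\in[0,C],
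$$

where $f_k(\omega)=\int\hat f_k(u)e^{iu\omega}du$. We have $\int(1+|u|)|\hat f_k|\,du\le CT$. The trace has Lipschitz constant at most $C\ell^3(1+|u|)$ in $\theta$, and also in $\phi$ in case (Q). So $\Phi_{I,k}$ has Lipschitz constant at most $CT^{13}$. We claim

$$
|\mathfrak m_X(f_k)-\mathfrak m(f_k)|\le T^{-2}, \tag{B2}
$$

and the same for $Y$.

In case (R) the blocks are independent. By Hoeffding's inequality, a deviation exceeding $T^{-2}/2$ has probability at most $2e^{-cL/T^{10}}$. A union bound over $k$ and over a grid in $\theta$ of spacing $T^{-16}$ proves Eq. (B2) for all $\theta$, with failure probability below $e^{-\sqrt L}$.

In case (Q), successive blocks sample one periodic function at phases differing by $2\pi\alpha\ell$. The number $\alpha$ satisfies $\mathrm{dist}(r\ell\alpha,\mathbb Z)\ge c/(|r|\ell)$ for integers $r\neq0$. So the average of the $r$th Fourier mode over $K$ blocks has modulus at most $\min(1,C|r|\ell/K)$. By Parseval's identity for the derivative and the Cauchy–Schwarz inequality, the deviation is at most $CT^{13}\sqrt{\ell/K}\le CT^{19}L^{-1/2}$. This proves Eq. (B2) for every $\phi$ and $\theta$.

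Finally, $c\le\sum_k\mathfrak m(f_k)\le C$. The Cauchy–Schwarz inequality and Eq. (B2) give

$$
\sum_k\mathfrak m_X(f_k)\,\mathfrak m_Y(f_k)\ge c/T-C/T^2 .
$$

The function $\sum_kf_k(\omega)f_k(\omega')$ is at most one and is supported in the set in Eq. (B1). This proves Eq. (B1).

## Appendix C: Spreading of the half-chain energy

We fix a sample satisfying Eq. (B1) and prove Proposition 4 for $Y$. The proof for $X$ is the same. Put

$$
O_s=e^{isA_Y},\qquad \mathcal U(t)=e^{itG}O_se^{-itG}O_s^\dagger,\qquad \mathcal F(s,t)=\mathrm{Tr}\,\mathcal U(t)/D .
$$

Throughout, $|s|\le1/w$ and $0\le t\le t_*$. Thus $|s|\le CT^{-1/4}$, $|s|t\le T^{3/4}$, and $\nu t\le T$. Steps 1–4 prove

$$
|\mathcal F(s,t)|\lesssim(1+s^2t^2/T)^{-1/2}+T^{-1/4}. \tag{C1}
$$

**Step 1: Separating the blocks from the junction.** With $\Delta=O_sGO_s^\dagger-G$, we have $\partial_t\mathcal U=-ie^{itG}\Delta e^{-itG}\mathcal U$. Define

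$$
\Gamma=O_sAO_s^\dagger-A=\int_0^sO_u\,i[A_Y,A_\partial]\,O_u^\dagger\,du,
$$

$$
\mathsf d=O_s\mathsf bO_s^\dagger-\mathsf b=\int_0^sO_u\,i[A_Y,\mathsf b]\,O_u^\dagger\,du .
$$

Then $\|\Gamma\|\le C|s|$ and $\|\mathsf d\|_4\lesssim|s|$. Conjugation by $O_s$ changes $\mathsf a^2$ by $\{\mathsf a,\Gamma\}/\sqrt L+\Gamma^2/L$. It changes $i[\mathsf a,\mathsf b]$ by at most $|s|\,\|[A_Y,[A,B]]\|_2/L$ in the 2-norm. Therefore

$$
\big\|\Delta-\nu\Gamma-\{\mathsf b,\mathsf d\}-\mathsf d^2\big\|_2\lesssim|s|L^{-1/2}.
$$

Set

$$
\tilde{\mathsf d}(u)=\tilde{\mathsf b}_Y(u+s)-\tilde{\mathsf b}_Y(u)=\int_0^s\tilde{\mathsf c}(u+u')\,du' .
$$

Equations (A2)–(A4), applied to the evolution under $A_Y$, give $\|\mathsf d-\tilde{\mathsf d}(0)\|_4\lesssim|s|/T$. Equations (A3) and (A5) then give

$$
\|e^{itG}\mathsf be^{-itG}-\tilde{\mathsf b}(\nu t)\|_4\lesssim1/T,\qquad
\|e^{itG}\mathsf de^{-itG}-\tilde{\mathsf d}(\nu t)\|_4\lesssim|s|/T .
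$$

For the boundary term, apply the Lieb–Robinson bound first to $O_u$ and then to $e^{iuA}$, each time with $r=\ell/3$. For $|u|\le T$, the operator $e^{iuA}\Gamma e^{-iuA}$ is within $C|s|e^{-c\ell}$ of a Hermitian number-conserving operator $\Gamma_u$ supported on the junction.

The junction has $O(\ell)$ sites, so $\|[q,\Gamma_u]\|_2\lesssim|s|\ell/\sqrt L$. Equation (A2) with $G'=\nu A$ yields $\|e^{itG}\Gamma e^{-itG}-\Gamma_{\nu t}\|_2\lesssim|s|/T$.

Up to an error $\lesssim|s|/T$ in the 2-norm, the generator of $\mathcal U$ is therefore the sum of two commuting operators, $\nu\Gamma_{\nu t}$ and

$$
\mathcal K(t)=\{\tilde{\mathsf b}(\nu t),\tilde{\mathsf d}(\nu t)\}+\tilde{\mathsf d}(\nu t)^2 .
$$

Integrating the error over time gives

$$
\|\mathcal U(t)-\mathcal V\,\mathcal U_0\|_2\lesssim|s|t/T\le T^{-1/4}. \tag{C2}
$$

Here $\mathcal V$ is a unitary on the junction. The unitary $\mathcal U_0$ is the time-ordered exponential of $-i\int_0^t\mathcal K$, and it acts only on the blocks.

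**Step 2: The half-filling constraint.** Let $\mathcal N_I=\sum_{j\in I}(n_j-\tfrac12)$ and $\mathcal N=\sum_I\mathcal N_I$. The projector onto half filling is

$$
\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,e^{i\varphi\sum_j(n_j-1/2)} .
$$

Under $\tau$, each of the $2K$ spacers contributes $\cos(\varphi/2)\le e^{-\varphi^2/8}$. The junction contributes a factor of modulus at most one. Hence

$$
\frac{|\mathrm{Tr}\,\mathcal V\mathcal U_0|}{D}\le\sqrt{2L}\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,e^{-K\varphi^2/4}\,\big|\tau(e^{i\varphi\mathcal N}\mathcal U_0)\big| . \tag{C3}
$$

**Step 3: Gaussian replacement.** The traceless Hermitian operators on a block form a real Euclidean space with inner product $\tau(FF')$. Taking inner products with a standard Gaussian vector assigns to them centered real Gaussian variables with covariance $\tau(FF')$. We use independent vectors for different blocks. We replace $B_I(u)$ and $\mathcal N_I$ by their Gaussian counterparts, one block at a time.

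To estimate one replacement, multiply all variables of that block by $x\in[0,1]$. Let $\Psi(x)$ be the trace of $e^{i\varphi\mathcal N}\mathcal U_0$, averaged over the Gaussians present. Differentiating in $x$ inserts factors $\varphi\mathcal N_I$, $\partial_x\mathcal K$, or $\partial_x^2\mathcal K$ between unitaries, with a time integral for each factor involving $\mathcal K$.

At $x=0$ the unitaries do not involve the block. So $\Psi(0)$, $\Psi'(0)$, and $\Psi''(0)$ depend on the block only through its first and second moments. They are therefore the same for the quantum and Gaussian versions.

For the third derivative we use the norms of the tracial state that combines $\tau$ with the Gaussian average. By Eq. (A1) and Gaussian moment bounds, at every stage $\|\tilde{\mathsf b}(u)\|_6\lesssim1$ and $\|\tilde{\mathsf d}(u)\|_6\lesssim|s|$. The contribution of one block obeys these bounds with an extra factor $\sqrt{\ell/L}$. Thus

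$$
\|\partial_x\mathcal K\|_3\lesssim|s|\sqrt{\ell/L},\qquad
\|\partial_x^2\mathcal K\|_3\lesssim|s|\ell/L,\qquad
\|\mathcal N_I\|_3\lesssim\sqrt\ell ,
$$

and $\partial_x^3\mathcal K=0$. Hölder's inequality gives

$$
|\Psi'''(x)|\lesssim\big(T+|\varphi|\sqrt L\big)^3(\ell/L)^{3/2}.
$$

Summing the Taylor remainders over the $2K$ blocks gives an error $\lesssim(T+|\varphi|\sqrt L)^3\sqrt{\ell/L}$. Its contribution to Eq. (C3) is $\lesssim\ell^{5/2}L^{-1/2}\le T^{-1}$.

**Step 4: The Gaussian integral.** All variables now commute, and those of $X$ are independent of those of $Y$. Condition on the latter, which fixes $\tilde{\mathsf d}$. The part of the phase that depends on $X$ is the centered Gaussian variable

$$
\varphi\mathcal N_X-2\int_0^t\tilde{\mathsf d}(\nu t')\,\tilde{\mathsf b}_X(\nu t')\,dt',\qquad \mathcal N_X=\sum_{I\subset X}\mathcal N_I .
$$

Its variance is the $\tau$-norm squared of the corresponding operator. The operator $\mathcal N_X$ has frequency zero, and $\tau(\mathcal N_X^2)=K(\ell-1)/4\ge L/10$. Keeping only the component along $\mathcal N_X$ and the nonzero frequencies, we find that the variance is at least $L(\varphi-\varphi_0)^2/10+4\mathcal Q$. Here $\varphi_0$ does not depend on $\varphi$, and

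$$
\mathcal Q=\int_{\omega\ne0}\Big|\int_0^te^{i\omega\nu t'}\tilde{\mathsf d}(\nu t')\,dt'\Big|^2d\mathfrak m_X(\omega).
$$

The average over $X$ thus has modulus at most $e^{-L(\varphi-\varphi_0)^2/20-2\mathcal Q}$. After integration over $\varphi$, the Gaussian version of Eq. (C3) is at most $C\,\mathbb E_Ye^{-2\mathcal Q}$, where $\mathbb E_Y$ averages over the Gaussians of $Y$.

The variable $\mathcal Q$ is a nonnegative quadratic form in standard Gaussians. If its eigenvalues are $q_i$, then

$$
\mathbb E_Ye^{-2\mathcal Q}=\prod_i(1+4q_i)^{-1/2}\le(1+4\mathbb E_Y\mathcal Q)^{-1/2}.
$$

Its mean is

$$
\mathbb E_Y\mathcal Q=\iint_{\omega\ne0}|e^{is\omega'}-1|^2\,\Big|\int_0^te^{i\nu(\omega-\omega')t'}dt'\Big|^2d\mathfrak m_X(\omega)\,d\mathfrak m_Y(\omega').
$$

On the set in Eq. (B1) the first factor is at least $cs^2$. The second is at least $t^2/2$, because $\nu t|\omega-\omega'|\le2$. Hence $\mathbb E_Y\mathcal Q\ge cs^2t^2/T$. Together with Eq. (C2) and Step 3, this proves Eq. (C1).

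**Step 5: From dynamics to singular vectors.** We use Mazur's positivity argument [17]. In the basis $v_n$,

$$
\mathcal F(s,t)=\frac1D\sum_{m,n}|\langle v_m|O_s|v_n\rangle|^2e^{it(\epsilon_m-\epsilon_n)} .
$$

Average over $|t|\le t_*$ with the weight $(1-|t|/t_*)/t_*$, whose Fourier transform is nonnegative. Dropping the terms with $m\ne n$ gives

$$
\overline{|\langle v_n|O_s|v_n\rangle|^2}\le\frac2{t_*}\int_0^{t_*}|\mathcal F(s,t)|\,dt .
$$

Let $y,y'$ be independent outcomes of $A_Y$ in $v_n$. Then $(Q_n^Y)^2\le\Pr(|y-y'|\le2w)$. The function

$$
w\int_{-1/w}^{1/w}(1-w|s|)e^{isx}ds=\Big(\frac{\sin(x/2w)}{x/2w}\Big)^2
$$

is nonnegative and exceeds $1/2$ for $|x|\le2w$. Therefore

$$
(Q_n^Y)^2\le2w\int_{-1/w}^{1/w}|\langle v_n|O_s|v_n\rangle|^2ds .
$$

Insert Eq. (C1), and put $|s|=x/w$ and $t=x't_*$. This gives

$$
\overline{(Q_n^Y)^2}\lesssim T^{-1/4}+\int_0^1\!\!\int_0^1\frac{dx\,dx'}{\sqrt{1+T^{1/2}x^2x'^2}}\lesssim T^{-1/4}.
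$$

The Cauchy–Schwarz inequality completes the proof of Proposition 4. ∎

## Appendix D: Small energy offsets

Suppose $t_*=\sqrt L/T^{10}$. Then $m:=\mu/\sqrt L\le T^{11}/2$ and $\rho:=w/\sqrt L=T^{-43/4}$.

**Commuting approximations.** We approximate $\mathsf a_X=A_X/\sqrt L$ and $\mathsf b_X=B_X/\sqrt L$ by commuting operators, using the usual pinching construction for almost commuting matrices [18]. Divide the real line into intervals of length $\delta=L^{-1/6}$, with a uniformly random offset. Let $x_k$ be their midpoints and $\Pi_k$ the corresponding spectral projectors of $\mathsf a_X$. The operator

$$
Z_X=\sum_k\Pi_k(x_k+i\mathsf b_X)\Pi_k
$$

is normal, conserves number, and acts on $X$. Its Hermitian part is a function of $\mathsf a_X$ and is within $\delta/2$ of it.

Two eigenvalues $a,a'$ of $\mathsf a_X$ lie in different intervals with probability at most $|a-a'|/\delta$. By the Cauchy–Schwarz inequality, some offset therefore satisfies

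$$
\Big\|\mathsf b_X-\sum_k\Pi_k\mathsf b_X\Pi_k\Big\|_2^2\le\frac{\|\mathsf b_X\|_2\,\|[\mathsf a_X,\mathsf b_X]\|_2}{\delta}\lesssim L^{-1/3}.
$$

Construct $Z_Y$ likewise. Then $\|H/\sqrt L-m-Z_X-Z_Y\|_2\lesssim L^{-1/6}$. Since $\delta\le\rho$, the probability in $v_n$ that $Z_X$ lies in any given disk of radius $\rho/2$ is at most $Q_n^X$. The same holds for $Y$.

**The constraint.** The Araki–Yamagami inequality [19] states that, for arbitrary square matrices,

$$
\big\||F|-|F'|\big\|_2\le\sqrt2\,\|F-F'\|_2 . \tag{D1}
$$

With $r_n=\sigma_n/\sqrt L$, it gives $\overline{\|(|m+Z_X+Z_Y|-r_n)v_n\|^2}\lesssim L^{-1/3}$. Apply Lemma 5 with

$$
\mathcal C_n=\big\{(x,y)\in\mathbb C^2:\ \big||m+x+y|-r_n\big|\le T^{-33}\big\}.
$$

Chebyshev's inequality gives $\overline{\varepsilon_n}\lesssim T^{66}L^{-1/3}=T^{-2/3}$. Also $r_n\le m+\|(\mathsf a+i\mathsf b)v_n\|$. So $r_n\le T^{11}$ except for a fraction $\lesssim T^{-22}$ of the indices.

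**The product probability.** Fix $n$ with $r_n\le T^{11}$. Draw $x,x'$ from the marginal of $Z_X$ and $y$ from that of $Z_Y$, all independently. By the Cauchy–Schwarz inequality,

$$
p_n^2\le\Pr\big[(x,y)\in\mathcal C_n\text{ and }(x',y)\in\mathcal C_n\big].
$$

The event $|x-x'|\le\rho/2$ has probability at most $Q_n^X$. Otherwise $y$ must lie in two annuli whose centers are a distance $d>\rho/2$ apart. In coordinates where the centers are $(\pm d/2,0)$,

$$
\big|(y_1\mp d/2)^2+y_2^2-r_n^2\big|\le3T^{-22}=3\rho^2T^{-1/2}.
$$

Subtracting the two conditions gives $|y_1|\le6\rho T^{-1/2}$. Adding them then confines $y_2^2$ to an interval of length $o(\rho^2)$, and hence $|y_2|$ to an interval of length $o(\rho)$. So two disks of radius $\rho/2$ cover the intersection of the annuli.

It follows that $p_n^2\le Q_n^X+2Q_n^Y$. Proposition 4 and Lemma 5 give $\overline{\lambda_n^3}\lesssim T^{-1/16}$, as used in Sec. VI. ∎

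## Appendix E: Area law for the right eigenstates

We prove Theorem 2. At $U=0$ the Jordan–Wigner transformation gives free fermions with an $L\times L$ one-particle matrix $\mathsf h$. The sign of the closing bond is fixed by the particle number. The many-body spectrum is almost surely simple, because its discriminant is a nonzero polynomial in the $W_j$. To see that it is nonzero, take $W_j=2^jR$ with $R$ large. The right eigenstates are thus Slater determinants.

Let $\phi_k$ and $E_k$ be the real normalized eigenvectors and the eigenvalues of the matrix at $g=0$. Let $d(x,y)$ be the distance on the ring. We use two standard results for this Hermitian Anderson model.

1. For any prescribed rate $\eta>|g|$ and sufficiently large $\chi$, the correlator $\mathcal G(x,y)=\sum_k|\phi_k(x)\phi_k(y)|$ obeys $\mathbb E\,\mathcal G(x,y)\le Ce^{-\eta d(x,y)}$, uniformly in $L$ [20].
2. An interval of length $\epsilon$ contains two or more eigenvalues with probability at most $CL^2\epsilon^2$ [21].

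Outside an event of probability $O(L^{-2})$, all gaps therefore exceed $L^{-4}$, and $\mathcal G(x,y)\le L^4e^{-\eta d(x,y)}$ for all $x,y$. Since $S\le L$, the exceptional event contributes $O(1/L)$ to the expectation. We work on its complement.

Let $x_k$ maximize $|\phi_k|$, so that $|\phi_k(x)|\le L^5e^{-\eta d(x,x_k)}$. Following the imaginary gauge argument of Ref. [4], define

$$
r_k(x)=e^{-g(x-x_k)}\phi_k(x),\qquad l_k(x)=e^{g(x-x_k)}\phi_k(x),
$$

with the displacement $x-x_k$ taken in $(-L/2,L/2]$. These solve the right and left eigenvalue equations of $\mathsf h$, except for an error $O(e^{-cL})$ opposite $x_k$. We have $l_k^Tr_k=1$, and the gap bound gives $l_k^Tr_{k'}=O(e^{-cL})$ for $k\ne k'$.

The matrix with columns $r_k$ and its inverse thus have polynomially bounded norms. They conjugate $\mathsf h$ to $\mathrm{diag}(E_k)+O(e^{-cL})$. Integrating the resolvent around each $E_k$ shows that the spectral projectors of $\mathsf h$ are $P_k=r_kl_k^T+O(e^{-cL})$.

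If $x$ and $y$ are both closer than $L/4$ to $x_k$, then $|r_k(x)l_k(y)|\le e^{|g|d(x,y)}|\phi_k(x)\phi_k(y)|$. Otherwise this product is $O(e^{-cL})$. Hence

$$
\sum_k|P_k(x,y)|\le e^{|g|d(x,y)}\mathcal G(x,y)+O(e^{-cL}). \tag{E1}
$$

For a given Slater eigenstate, let $P$ be the sum of the occupied $P_k$, and let $\Pi$ be the orthogonal projector onto the range of $P$. The entropy is the sum of the binary entropies of the eigenvalues $p_i$ of $\Pi1_X\Pi$ [22]. Each term is at most $2\sqrt{p_i(1-p_i)}$, and these square roots are the singular values of $(1-\Pi)1_X\Pi$.

Since $P\Pi=\Pi$ and $(1-\Pi)P=0$, we have $(1-\Pi)1_X\Pi=(1-\Pi)[1_X,P]\Pi$. Thus

$$
S\le2\,\mathrm{Tr}\big|[1_X,P]\big|\le2\sum_{x\in X,\,y\in Y}\sum_k\big(|P_k(x,y)|+|P_k(y,x)|\big).
$$

The right side is the same for all eigenstates. By Eq. (E1) and $\eta>|g|$, its expectation on the good event is bounded uniformly in $L$. ∎

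## Appendix F: Bulk-subspace overlap

We prove Theorem 3. Let $\xi$ be the operator $\sum_jW_jn_j$, centered and divided by $\Sigma$. By the first hypothesis and the central limit theorem for sampling without replacement [23], its spectral distribution tends to the standard normal law. Since $\|\xi\|_2=1$, the variables $\xi^2$ are uniformly integrable.

Distinct hopping terms are orthogonal in the half-filled sector, and interaction terms on disjoint bonds have nonpositive covariance. The centered hopping and interaction therefore have 2-norm $O(\sqrt L)$. By the second hypothesis,

$$
\|(H-E_0)/\Sigma-\xi\|_2\to0 .
$$

Choose a Schur basis that begins with a basis of the range of $P_{\rm E}$. In this basis, the strictly upper triangular part of $(H-E_0)/\Sigma$ has 2-norm at most $\|H-H^\dagger\|_2/\Sigma$, which tends to zero. The diagonal part $\Lambda_{\rm E}$ therefore satisfies $\|\Lambda_{\rm E}-\xi\|_2\to0$.

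Set $\Lambda_{\rm S}=\mathrm{sgn}(E_0)(|H|-|E_0|)/\Sigma$. Equation (D1), the third hypothesis, and uniform integrability give

$$
\|\Lambda_{\rm S}-\xi\|_2\le o(1)+2\big\|\xi\,1(|\xi|>|E_0|/\Sigma)\big\|_2\to0 .
$$

For normal matrices $\Lambda,\xi$ with orthonormal eigenbases $e_k,e'_l$, the weights $|\langle e_k|e'_l\rangle|^2/D$ define a coupling of their eigenvalues. The mean square difference in this coupling is $\|\Lambda-\xi\|_2^2$. If $P$ and $P'$ project onto subsets of the two bases, then $\|P-P'\|_2^2$ is the probability that exactly one of the two coupled eigenvectors is selected.

Let $[-x_0,x_0]$ have standard normal probability $1/5$. The limiting law is symmetric and has a positive density, so the selection thresholds of both windows converge to those of this interval. The coupling then shows that $P_{\rm E}$ and $P_{\rm S}$ are both within $o(1)$ of $1(|\xi|\le x_0)$ in the 2-norm. Hence

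$$
\mathcal O=1-\frac{D}{2D_b}\|P_{\rm E}-P_{\rm S}\|_2^2\to1 .\qquad∎
$$
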